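\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{transitivity}{Kadison's transitivity theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ran}{ran}

\title[Naimark's problem and polar decomposition]{A counterexample to
Naimark's problem by polar decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tanaka's theorem that, in ZFC, the CAR algebra
embeds unitally in a simple $C^*$-algebra with only one irreducible
representation up to unitary equivalence, in such a way that the CAR trace
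has a unique state extension, which is tracial and has a faithful separable
GNS representation. Kadison's transitivity theorem produces elements of the
CAR algebra with prescribed one-dimensional kernel and cokernel in the
reduced atomic representation. We adjoin a unitary polar factor for each of
these elements. One lemma on intertwiners then determines both the
irreducible representations and the extensions of the trace. The proof uses
neither pure-state homogeneity nor excision, and the construction applies to
every unital, simple, separable, infinite-dimensional $C^*$-algebra.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The compact operators on a Hilbert space have only one nonzero irreducible
representation up to unitary equivalence. Naimark \cite{Naimark} asked
whether any other $C^*$-algebra has this property. Rosenberg
\cite[Theorem~4]{Rosenberg} showed that there is none for which the
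irreducible representation acts on a separable space. Tanaka has recently
found a counterexample in ZFC, and it even has a faithful, necessarily
reducible, representation on a separable space. The purpose of this paper is
to give a simpler proof of that result.

\begin{theorem}[{Tanaka \cite[Theorem~1.1]{Tanaka}}]\label{thm:main}
Let $C$ be the CAR algebra and $\tau$ its tracial state. In ZFC there are a
unital $C^*$-algebra $A$ and a unital embedding $j:C\to A$ with the
following properties.
\begin{enumerate}
\item $A$ is simple and infinite-dimensional, and its nonzero irreducible
representations form exactly one unitary equivalence class.
\item Exactly one state $\widetilde\tau$ of $A$ satisfies
$\widetilde\tau\circ j=\tau$.
\item The state $\widetilde\tau$ is tracial, and $A$ has no other tracial
state.
\item The GNS representation of $\widetilde\tau$ is injective, and its
Hilbert space is separable.
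\end{enumerate}
\end{theorem}

The identity of an infinite-dimensional Hilbert space is not compact, so
(1) answers Naimark's question.

\subsection*{Relation to earlier constructions}
The first counterexample, due to Akemann and Weaver \cite{AW}, assumed
Jensen's diamond principle. Calder\'on and Farah \cite{CF} weakened this
assumption, and Vaccaro \cite{Vaccaro} used diamond to prescribe the trace
simplex. We know of two proofs in ZFC. The one by OpenAI \cite{OpenAI}
iterates reduced HNN extensions along a recursion of length
$(2^{\aleph_0})^+$. Its main theorem gives (1) and a faithful trace, but
does not assert (2)--(4). Tanaka's proof \cite{Tanaka} is the earlier and
more direct of the two. Both use excision of pure states \cite{AAP} and the
homogeneity theorem of Kishimoto, Ozawa and Sakai \cite{KOS}, which for UHF
algebras goes back to Powers \cite{Powers}.

We keep Tanaka's overall plan. The following ideas are taken from
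\cite{Tanaka}: to adjoin in a single step one unitary for each irreducible
class of $C$; to have $C$ determine this unitary off a defect space, which
is a line in the reduced atomic representation and zero in the tracial one;
to note that an irreducible representation without defects stays irreducible
on $C$; and to rebuild the atomic representation from one defect vector.

The simplification is in how the unitaries are obtained and controlled.
In \cite{Tanaka}, homogeneity transports an excising sequence of
projections, successive differences are matched by partial isometries, and
strong sums of these are analyzed in each representation. Here the unitary
is a polar factor of a single element of $C$, which is written down in
Lemma~\ref{lem:link}. No automorphisms, projection sequences, strong sums or
trace estimates are needed. The separate analyses of the generators in
irreducible representations and in extensions of the trace are replaced by
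Lemma~\ref{lem:intertwiner}. Traciality holds by construction, so the
centralizer argument of \cite[Theorem~5.3]{Tanaka} also disappears.

\subsection*{Outline of the proof}
Take one irreducible representation of $C$ from each class and a unit vector
$\xi_i$ in each, and single out an index $0$. We find $x_i\in C$ which, in
the direct sum of these representations, has kernel $\C\xi_i$ and cokernel
$\C\xi_0$. The algebra $A$ is generated by $C$ and unitaries $u_i$ with
\[
 x_i=u_i|x_i|.
\]
In any representation, this relation determines $u_i$ on the orthogonal
complement of the kernel of $x_i$. For the trace these kernels are zero,
which forces uniqueness of the extension. In an irreducible representation
of $A$ they cannot all be zero. A kernel vector, moved by the $u_i$, then
generates a copy of the direct sum on which the action of $A$ is completely
determined.

\subsection*{Organization}
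The elements $x_i$ are produced in Section~\ref{sec:kernels} and the algebra
in Section~\ref{sec:algebra}. Part (1) of Theorem~\ref{thm:main} is proved in
Section~\ref{sec:irreducible}, and parts (2)--(4) in
Section~\ref{sec:trace}. Section~\ref{sec:consequences} treats other
starting algebras.

\subsection*{Conventions}
Scalars are complex. Representations are unital and act on nonzero Hilbert
spaces of any dimension; this includes every nonzero irreducible
representation of a unital algebra. A \emph{$B$-intertwiner} from $\rho_1$
to $\rho_2$ is a bounded operator $W$ with $W\rho_1(b)=\rho_2(b)W$ for all
$b\in B$. By \emph{GNS uniqueness} we mean that if a cyclic unit vector
$\xi$ for $\rho_1$ and a unit vector $\eta$ for $\rho_2$ induce the same
state of $B$, then $\rho_1(b)\xi\mapsto\rho_2(b)\eta$ extends to an
isometric $B$-intertwiner.

We use the GNS construction, Schur's lemma, the Krein--Milman theorem and
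basic facts about von Neumann algebras. The only further input is the
following classical result \cite{Kadison,GK}, in the form given in
\cite[Theorem~2.8.3]{Dixmier}. We need it for $m\le2$.

\begin{transitivity}
Let $\sigma_1,\dots,\sigma_m$ be pairwise inequivalent irreducible
representations of a unital $C^*$-algebra $B$ on $K_1,\dots,K_m$. For each
$k$, let $T_k\in\B(K_k)$ and let $F_k\subseteq K_k$ be a finite-dimensional
subspace. Then some $b\in B$ satisfies $\sigma_k(b)|_{F_k}=T_k|_{F_k}$ for
all $k$. If every $T_k$ is unitary, then $b$ can be chosen unitary.
\end{transitivity}

\section{Prescribed kernels in the CAR algebra}\label{sec:kernels}

All we need to know about the CAR algebra $C$ is that it is unital, simple,
separable and infinite-dimensional, with a unique tracial state $\tau$.
In particular, every representation of $C$ is faithful and
infinite-dimensional.

\subsection{Kernels in the atomic representation}
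Let $(\phi_i)_{i\in I}$ be a family of pure states of $C$, with GNS triples
$(H_i,\pi_i,\xi_i)$, such that each irreducible representation of $C$ is
equivalent to $\pi_i$ for exactly one $i$. Fix an index $0\in I$ and put
\[
 H=\bigoplus_{i\in I}H_i,\qquad \Pi=\bigoplus_{i\in I}\pi_i .
\]
We regard each $H_i$ as a subspace of $H$.

The first lemma is the standard construction of a strictly positive element
in the hereditary subalgebra attached to a pure state. See
\cite[\S5]{TX} for another recent use of such elements to recognize an
irreducible representation.

\begin{lemma}[Positive elements]\label{lem:positive}
For each $i\in I$ there is a positive $h_i\in C$ with
$\ker\Pi(h_i)=\C\xi_i$.
\end{lemma}
\begin{proof}
Let $(a_n)_{n\ge1}$ be dense in the unit ball of
$L=\{a\in C:\pi_i(a)\xi_i=0\}$, and put $h_i=\sum_n2^{-n}a_n^*a_n$. Then
$\ker\Pi(h_i)$ consists of the vectors annihilated by $\Pi(L)$. It contains
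$\xi_i$, and it is the direct sum of its intersections with the spaces
$H_k$. If $\gamma\in H_k\setminus\C\xi_i$, transitivity gives $a\in C$ with
$\pi_i(a)\xi_i=0$ and $\pi_k(a)\gamma=\gamma\ne0$; here $m=1$ if $k=i$, and
$m=2$ otherwise. Hence $\gamma\notin\ker\Pi(h_i)$.
\end{proof}

The next lemma takes the place of pure-state homogeneity.

\begin{lemma}[Linking elements]\label{lem:link}
There are $x_i\in C$, for $i\in I$, such that $x_0\ge0$ and
\begin{equation}\label{eq:kernels}
 \ker\Pi(x_i)=\C\xi_i,\qquad \ker\Pi(x_i^*)=\C\xi_0 .
\end{equation}
\end{lemma}
\begin{proof}
Put $x_0=h_0$, and let $i\ne0$. Since $h_i$ is not invertible and $\pi_0$ is
faithful, $\pi_0(h_i)$ is not invertible. It is injective by
Lemma~\ref{lem:positive}, so it is not surjective. Likewise $\pi_i(h_0)$ is
not surjective. As $\Pi$ acts diagonally, we can choose unit vectors
\[
 \alpha\in H_0\setminus\ran\Pi(h_i),\qquad
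 \beta\in H_i\setminus\ran\Pi(h_0),
\]
where $\ran$ denotes the range itself, without closure. By transitivity
there is a unitary $v\in C$ with $\pi_0(v)\alpha=\xi_0$ and
$\pi_i(v)\xi_i=\beta$. Put
\[
 x_i=h_0vh_i .
\]
The kernel of $\Pi(h_0v)$ is $\C\alpha$, which meets $\ran\Pi(h_i)$ only in
$0$. Therefore $\ker\Pi(x_i)=\ker\Pi(h_i)=\C\xi_i$. The kernel of
$\Pi(h_iv^*)$ is $\C\beta$, which meets $\ran\Pi(h_0)$ only in $0$.
Therefore $\ker\Pi(x_i^*)=\ker\Pi(h_0)=\C\xi_0$.
\end{proof}

\subsection{Kernels in other representations}

\begin{lemma}[Kernel vectors]\label{lem:state}
Suppose $x\in C$ and $\ker\Pi(x)=\C\xi_i$. In any representation $\sigma$ of
$C$, a unit vector lies in $\ker\sigma(x)$ if and only if it induces the
state $\phi_i$.
\end{lemma}
\begin{proof}
A unit vector lies in $\ker\sigma(x)$ exactly when its state vanishes at
$x^*x$. The states vanishing at $x^*x$ form a weak$^*$-compact face $F$ of
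the state space, and $\phi_i\in F$. An extreme point of $F$ is a pure state,
so it is induced by a unit vector in some $H_k$. That vector lies in
$\ker\Pi(x)=\C\xi_i$, so the extreme point is $\phi_i$. By the Krein--Milman
theorem, $F=\{\phi_i\}$.
\end{proof}

Let $(H_\tau,\pi_\tau,\Omega)$ be the GNS triple of $\tau$, and put
$R=\pi_\tau(C)''$. As for any tracial state, $R$ is a finite von Neumann
algebra on which the vector state of $\Omega$ is tracial
\cite[\S6.8]{Dixmier}.

\begin{lemma}\label{lem:injective}
The operators $\pi_\tau(x_i)$ and $\pi_\tau(x_i^*)$ are injective for all
$i\in I$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:state}, a unit vector in either kernel would induce a pure
state. It would therefore generate an irreducible subrepresentation, on an
infinite-dimensional subspace $E$. Restriction to $E$ would be a normal
$*$-homomorphism of $R$ onto $\B(E)$. Then $\B(E)$ would be isomorphic to a
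direct summand of $R$, which is impossible because $R$ is finite.
\end{proof}

\section{The algebra of polar factors}\label{sec:algebra}

\subsection{The generators}
By \eqref{eq:kernels}, the partial isometry in the polar decomposition of
$\Pi(x_i)$ maps $\xi_i^\perp$ isometrically onto $\xi_0^\perp$. Extend it to
a unitary $U_i$ on $H$ by setting $U_i\xi_i=\xi_0$. By
Lemma~\ref{lem:injective}, the partial isometry $V_i\in R$ in the polar
decomposition of $\pi_\tau(x_i)$ is already unitary. On $H\oplus H_\tau$,
define
\begin{equation}\label{eq:algebra}
 j=\Pi\oplus\pi_\tau,\qquad u_i=U_i\oplus V_i,\qquad
 A=C^*\bigl(j(C)\cup\{u_i:i\in I\}\bigr).
\end{equation}
From now on we identify $C$ with $j(C)$. The $u_i$ are unitaries of $A$, and
\begin{equation}\label{eq:relations}
 x_i=u_i|x_i|\quad(i\in I),\qquad u_0=1,
\end{equation}
the last identity because $x_0\ge0$. Both $H$ and $H_\tau$ reduce $A$.
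Restriction to them gives representations $\widetilde\Pi$ and
$\widetilde\pi_\tau$ of $A$ which extend $\Pi$ and $\pi_\tau$, and
$\widetilde\pi_\tau(A)\subseteq R$.

\subsection{Intertwiners}
The following is a variant of the usual argument that a von Neumann algebra
contains the polar factors of its elements.

\begin{lemma}[Extension of intertwiners]\label{lem:intertwiner}
Let $\rho_1,\rho_2$ be representations of $A$, and let $W$ be a
$C$-intertwiner from $\rho_1$ to $\rho_2$. Suppose that, for every $i\in I$,
the operators $W\rho_1(u_i)$ and $\rho_2(u_i)W$ agree on $\ker\rho_1(x_i)$.
Then $W$ is an $A$-intertwiner. In particular, this is so whenever every
$\rho_1(x_i)$ is injective.
\end{lemma}
\begin{proof}
Since $x_i$ and $|x_i|$ belong to $C$, \eqref{eq:relations} gives
\[
 W\rho_1(u_i)\rho_1(|x_i|)=W\rho_1(x_i)=\rho_2(x_i)W
 =\rho_2(u_i)W\rho_1(|x_i|).
\]
So the two operators also agree on the closure of $\ran\rho_1(|x_i|)$, which
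is $(\ker\rho_1(x_i))^\perp$. Hence $W\rho_1(u_i)=\rho_2(u_i)W$. As $u_i$ is
unitary, it follows that $\rho_2(u_i^*)W=W\rho_1(u_i^*)$. The elements
intertwined by $W$ thus form a closed subalgebra containing $C$ and all
$u_i$ and $u_i^*$, and this subalgebra is $A$.
\end{proof}

\section{The irreducible representations}\label{sec:irreducible}

The proof below follows the order of \cite[Theorem~4.1]{Tanaka}, with
Lemma~\ref{lem:intertwiner} in place of the computations with the
generators.

\begin{theorem}\label{thm:irreducible}
If $\rho$ is an irreducible representation of $A$ on a Hilbert space $K$,
then $\rho$ is unitarily equivalent to $\widetilde\Pi$.
\end{theorem}
\begin{proof}
Put $N_i=\ker\rho(x_i)=\ker\rho(|x_i|)$.

\emph{Step 1: the kernels are nonzero.}
Suppose that every $N_i$ is zero. Lemma~\ref{lem:intertwiner}, with
$\rho_1=\rho_2=\rho$, gives $\rho(C)'=\rho(A)'=\C1$. Then $\rho|_C$ is
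irreducible, hence equivalent to some $\pi_k$. This contradicts $N_k=0$,
since $\pi_k(x_k)\xi_k=0$. So some $N_i$ is nonzero.

By Lemma~\ref{lem:state}, the subspaces $\ker\rho(x_i^*)$ and $N_0$ have the
same unit vectors, namely those inducing $\phi_0$ on $C$. Since
$x_i^*=|x_i|u_i^*$, we obtain
\begin{equation}\label{eq:transport}
 \rho(u_i)N_i=\ker\rho(x_i^*)=N_0\qquad(i\in I).
\end{equation}
In particular, $N_0\ne0$.

\emph{Step 2: the unitary equivalence.}
Take a unit vector $\eta\in N_0$ and put $\eta_i=\rho(u_i)^*\eta$. Then
$\eta_0=\eta$ because $u_0=1$, and $\eta_i\in N_i$ by \eqref{eq:transport}.
By Lemma~\ref{lem:state}, $\eta_i$ induces $\phi_i$ on $C$. GNS uniqueness
gives isometric $C$-intertwiners $W_i:H_i\to K$ with $W_i\xi_i=\eta_i$. For
$k\ne i$, the operator $W_k^*W_i$ intertwines $\pi_i$ with $\pi_k$, so it is
zero by Schur's lemma. The $W_i$ therefore combine into an isometric
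$C$-intertwiner $W:H\to K$. The kernel of $\Pi(x_i)$ is spanned by $\xi_i$,
and
\[
 W\widetilde\Pi(u_i)\xi_i=W\xi_0=\eta=\rho(u_i)\eta_i=\rho(u_i)W\xi_i .
\]
By Lemma~\ref{lem:intertwiner}, $W$ is an $A$-intertwiner from
$\widetilde\Pi$ to $\rho$. Its range is a nonzero closed
$\rho(A)$-invariant subspace, so it is $K$. Thus $W$ is unitary.
\end{proof}

\begin{corollary}\label{cor:simple}
The algebra $A$ has exactly one class of irreducible representations, and it
is simple.
\end{corollary}
\begin{proof}
Irreducible representations of $A$ exist and separate its points. By
Theorem~\ref{thm:irreducible} they are all equivalent, so each is faithful.
Every proper closed ideal lies in the kernel of an irreducible
representation, and is therefore zero.
\end{proof}

\section{The extension of the trace}\label{sec:trace}

Define a state of $A$ by
\[
 \widetilde\tau(a)=\ip{\widetilde\pi_\tau(a)\Omega}{\Omega}.
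\]
It extends $\tau$, and it is tracial because
$\widetilde\pi_\tau(A)\subseteq R$. The vector $\Omega$ is cyclic already
for $C$, so $\widetilde\pi_\tau$ is the GNS representation of
$\widetilde\tau$.

\begin{theorem}\label{thm:extension}
If $\Phi$ is a state of $A$ with $\Phi|_C=\tau$, then $\Phi=\widetilde\tau$.
\end{theorem}
\begin{proof}
Let $(K,\rho,\eta)$ be the GNS triple of $\Phi$. GNS uniqueness gives an
isometric $C$-intertwiner $W:H_\tau\to K$ with $W\Omega=\eta$. By
Lemmas~\ref{lem:injective} and~\ref{lem:intertwiner}, $W$ is an
$A$-intertwiner from $\widetilde\pi_\tau$ to $\rho$. Hence, for $a\in A$,
\[
 \Phi(a)=\ip{\rho(a)W\Omega}{W\Omega}
 =\ip{W\widetilde\pi_\tau(a)\Omega}{W\Omega}=\widetilde\tau(a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algebra $A$ in \eqref{eq:algebra} contains $C$ unitally, so it is unital
and infinite-dimensional. Corollary~\ref{cor:simple} gives the rest of (1),
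and Theorem~\ref{thm:extension} gives (2). We have seen that
$\widetilde\tau$ is tracial. Any tracial state of $A$ agrees on $C$ with
$\tau$, the only tracial state there, so (3) follows from (2). Finally,
$\widetilde\pi_\tau$ is injective because $A$ is simple, and $H_\tau$ is
separable because $C$ is. This is (4).
\end{proof}

\section{Consequences}\label{sec:consequences}

Since $\widetilde\pi_\tau$ is faithful, $A$ is isomorphic to the
$C^*$-subalgebra of the hyperfinite $\mathrm{II}_1$ factor $R$ generated by
$\pi_\tau(C)$ and the polar factors $V_i$. In particular, its tracial weak
closure is $R$, as in \cite[Corollary~5.4]{Tanaka}.

The proof made no use of the matrix subalgebras or the projections of $C$.
It therefore gives a more general statement.

\begin{corollary}\label{cor:general}
Every unital, simple, separable, infinite-dimensional $C^*$-algebra $D$
embeds unitally in a simple $C^*$-algebra $A_D$ with exactly one class of
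irreducible representations, in such a way that each tracial state of $D$
has a unique state extension to $A_D$. Each such extension is tracial and
has a faithful GNS representation on a separable space. Restriction is an
affine homeomorphism $T(A_D)\to T(D)$ of the tracial state spaces.
\end{corollary}
\begin{proof}
Section~\ref{sec:kernels} does not use uniqueness of the trace, so it
applies to $D$, with Lemma~\ref{lem:injective} valid for every
$\tau\in T(D)$. In \eqref{eq:algebra}, replace $H\oplus H_\tau$ by
$H\oplus\bigoplus_{\tau\in T(D)}H_\tau$, and let $u_i$ act on each $H_\tau$
as the polar factor of $\pi_\tau(x_i)$. If $T(D)$ is empty, only $H$
remains. The relations \eqref{eq:relations} still hold, and each summand
reduces the resulting algebra $A_D$. The proofs of
Lemma~\ref{lem:intertwiner}, Theorem~\ref{thm:irreducible} and
Corollary~\ref{cor:simple} are unchanged, and the definition of
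$\widetilde\tau$ and Theorem~\ref{thm:extension} apply to each $\tau$.
Faithfulness and separability follow as before. Restriction
$T(A_D)\to T(D)$ is then a continuous affine bijection of compact Hausdorff
spaces.
\end{proof}

This removes the diamond hypothesis from Vaccaro's realization of metrizable
simplices \cite{Vaccaro}.

\begin{corollary}
In ZFC, every nonempty metrizable Choquet simplex is affinely homeomorphic
to the tracial state space of a unital counterexample to Naimark's problem
that acts faithfully on a separable Hilbert space.
\end{corollary}
\begin{proof}
For a single point, use Theorem~\ref{thm:main}. By Blackadar's theorem
\cite{Blackadar}, any other such simplex is the tracial state space of a
unital, simple, separable AF algebra $D$. Having more than one tracial
state, $D$ is not a matrix algebra, so it is infinite-dimensional. Apply
Corollary~\ref{cor:general}.
\end{proof}

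\section*{AI use statement}
The arguments and text of this paper were produced by an AI system. They
have not been formally verified; the Lean developments accompanying
\cite{Tanaka} and \cite{OpenAI} concern the constructions in those papers.

\end{document}
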